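\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\def\dbar{\bar\partial}
\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\A{{\mathcal A}}
\def\Re{{\rm Re\,}}
\def\reg{{\rm reg}}
\newcommand{\val}[1]{\left\langle #1\right\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Residue currents and the B\'ezout equation]
{Residue currents of weakly holomorphic functions and the B\'ezout equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of L\"ark\"ang's theorem that the Coleff-Herrera product
and the Bochner-Martinelli type residue current of a weakly holomorphic
complete intersection $f=(f_1,\dots,f_p)$ are equal. Both currents are written
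as $(\dbar s)^p$ for an approximate solution $s$ of $\sum f_js_j=1$, and they
are compared by factoring a difference of two $p$th powers. The same comparison
gives the transformation law. We also deduce the Poincar\'e-Lelong formula.
\end{abstract}

\maketitle

\section{Introduction}

Let $Z$ be a reduced analytic space of pure dimension $n$. To a holomorphic
tuple $f=(f_1,\dots,f_p)$ on $Z$, Coleff and Herrera \cite{CH} attached a
current $\mu^f=\dbar(1/f_1)\wedge\dots\wedge\dbar(1/f_p)$, the
\emph{Coleff-Herrera product}. In \cite{L1}, L\"ark\"ang extended it to
\emph{weakly holomorphic} functions, that is, holomorphic functions on $Z_\reg$
that are locally bounded on $Z$. Such functions become holomorphic on the
normalization $\pi:Y\to Z$, and we do not distinguish them from their
pull-backs. The current $\mu^f$, and more generally its product with a weakly
holomorphic function $\gamma$, is defined by
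\begin{equation}\label{chdef}
 \gamma\mu^f=\pi_*\left(\left.\gamma\,
 \frac{\dbar|f_1|^{2\lambda_1}}{f_1}\wedge\dots\wedge
 \frac{\dbar|f_p|^{2\lambda_p}}{f_p}
 \right|_{\lambda_p=0,\dots,\lambda_1=0}\right).
\end{equation}
Here one starts from $\Re\lambda_j\gg0$ and continues analytically to $0$ in
one variable at a time, beginning with $\lambda_p$. The \emph{zero set} $Z_f$
consists of the limits of sequences in $Z_\reg$ along which $f\to0$. Since
$\pi$ is proper, it is the analytic set $\pi(\{f=0\})$. One calls $f$ a
\emph{complete intersection} if $Z_f$ has codimension $p$; we allow $Z_f$ to be
empty.

The \emph{Bochner-Martinelli type residue current} was introduced by Passare,
Tsikh and Yger \cite{PTY}. We use the notation of \cite{A1}. Let
$e_1,\dots,e_p$ be symbols that anticommute with each other and with $1$-forms,
and put $e=e_p\wedge\dots\wedge e_1$. Let $\delta_f$ be the antiderivation that
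annihilates scalar forms and maps $e_j$ to $f_j$; it anticommutes with $\dbar$.
With
\begin{equation*}
 \sigma=\sum_j\frac{\bar f_je_j}{|f|^2},\qquad
 u_k=\sigma\wedge(\dbar\sigma)^{k-1},\qquad u=u_1+\dots+u_p,
\end{equation*}
the current is
\begin{equation}\label{bmdef}
 R^f=\dbar|F|^{2\lambda}\wedge u\,\big|_{\lambda=0},
\end{equation}
where $F$ is any local holomorphic tuple that vanishes on $Z_f$ but on no
irreducible component of $Z$. (In \cite{L1}, $F$ contains a universal
denominator as a factor, which is a special case.)

Our main purpose is to give a simple proof of \cite[Theorem~6.3]{L1}, which
says that
\begin{equation}\label{main}
 R^f=\mu^f\wedge e
\end{equation}
for every weakly holomorphic complete intersection. We also obtain the other
two principal results of that paper, the transformation law and the
Poincar\'e-Lelong formula, in the same generality.

On a manifold, \eqref{main} was first proved in \cite{PTY}. The later proofs in
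\cite{A1}, \cite{W}, \cite{A2} and \cite{L1} start from currents $U$ and $V$
with
\begin{equation*}
 (\delta_f-\dbar)U=1-R^f,\qquad (\delta_f-\dbar)V=1-\mu^f\wedge e.
\end{equation*}
The second equation rests on a calculus for mixed products of principal value
and residue factors, which has to be established first. One then needs either a
product $U\wedge V$, as in \cite{A1} and \cite{W}, or a uniqueness theorem for
Coleff-Herrera currents, as in \cite{A2} and \cite{L1}. The transformation law,
which goes back to \cite{DS}, is derived from \eqref{main} in \cite{L1} and
\cite{L2} by a second comparison of such potentials.

The proof given here uses none of these constructions. We consider
$s=\sum s_je_j$, depending on parameters $\lambda$, that solve the B\'ezout
equation $\delta_fs=1$ modulo $\lambda$ away from the zeros of $f$. If $s$ and
$t$ are two such solutions, the identity
\begin{equation}\label{powers}
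 (\dbar s)^p-(\dbar t)^p=\dbar B,\qquad
 B=(s-t)\wedge\sum_{k=0}^{p-1}(\dbar s)^k\wedge(\dbar t)^{p-1-k},
\end{equation}
shows that $(\dbar s)^p$ and $(\dbar t)^p$ define the same current on $Z$ at
$\lambda=0$. One choice of solution gives $\mu^f$, another gives $R^f$, and a
linear substitution gives the transformation law. All products are products of
ordinary forms, and nothing needs to be known about $\mu^f$ beyond its
definition.

The only substantial theorem that we quote is Hironaka's, which already
underlies the construction of the currents. We also need a special case of the
dimension principle of Andersson and Wulcan, \cite[Corollary~2.4]{AW}. It is
proved in Section~\ref{sectcont}, along with the existence of the currents, by
the methods of \cite{PTY} and \cite{AW}.

\begin{remark}
The algebra that we use is classical. The form
$p!\,\dbar s_1\wedge\dots\wedge\dbar s_p$, its independence of $s$ up to exact
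forms, and solutions of product type like \eqref{tdef} belong to Waelbroeck's
holomorphic functional calculus, see \cite[Ch.~I, \S4]{Bo}. A cohomological
relative is the comparison of the Cauchy and Bochner-Martinelli kernels for
point residues in \cite[Ch.~5, \S1]{GH}. The point of this article is that,
with $|f_j|^{2\lambda_j}$ in place of cut-off functions, this algebra yields
the identities between the currents themselves.
\end{remark}

\section{Analytic continuation on a resolution}\label{sectcont}

All our statements are local on $Z$. Let $G_1,\dots,G_m$ be a list of weakly
holomorphic tuples. By Hironaka's theorem, \cite{Hi}, \cite{BM}, after
shrinking $Z$ there is a proper modification $\pi:Y\to Z$, with $Y$ smooth,
such that each point of $Y$ is the center of a chart in which every $G_k$ is a
monomial times a holomorphic tuple without zeros. In such a chart,
\begin{equation}\label{chart}
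 |G_k|^2=v_k|z^{a_k}|^2,\qquad a_k\in\N^n,\quad v_k>0\text{ smooth}.
\end{equation}
From now on $\pi$ denotes this resolution. We still have $Z_f=\pi(\{f=0\})$.
For $\Re\lambda\gg0$ the forms in \eqref{chdef} and \eqref{bmdef} act by
integration, which a modification does not affect, so both currents may be
computed on $Y$ and pushed forward.

Put $\chi_k=|G_k|^{2\lambda_k}$. If a function $G_k$ vanishes identically on a
component of $Y$, then \eqref{chart} is not required of it there, and $\chi_k$
and $\chi_k/G_k$ are read as $0$. This changes nothing below.

\begin{df}
Let $\A$ be the sheaf of algebras of $\lambda$-dependent forms on $Y$ generated
by the smooth forms that depend holomorphically on $\lambda\in\C^m$, and by
\begin{equation*}
 \chi_k/\phi\quad\text{and}\quad\dbar\chi_k/\phi,\qquad
 \phi\text{ holomorphic},\quad\{\phi=0\}\subseteq\{G_k=0\}.
\end{equation*}
We write $\omega\equiv\omega'$ if locally
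$\omega-\omega'\in\lambda_1\A+\dots+\lambda_m\A$.
\end{df}

Locally, a section of $\A$ is of class $C^1$ when all $\Re\lambda_k$ are large.
The sheaf $\A$ is closed under $\dbar$, and congruences are preserved by
products and by $\dbar$. Moreover,
\begin{equation}\label{chione}
 \chi_k\equiv1\quad\text{on }\{G_k\neq0\},
\end{equation}
since $(\chi_k-1)/\lambda_k$ is smooth there and entire in $\lambda_k$.

For $b\in\N^n$, consider $E_b(\ell)=\prod_i|z_i|^{2\ell_i}/z_i^{b_i}$. The
one-variable formula
\begin{equation*}
 \frac{|z|^{2\ell}}{z^b}=\frac1{(\ell+1)\cdots(\ell+b)}\,
 \frac{\partial^b}{\partial\bar z^b}
 \left(|z|^{2\ell}\frac{\bar z^b}{z^b}\right)
\end{equation*}
extends $E_b(\ell)$ holomorphically to the set where all $\Re\ell_i>-1$, as a
distribution of order at most $|b|$. For $I\subseteq\{1,\dots,n\}$, let
$D_I=\prod_{i\in I}\partial/\partial\bar z_i$.

\begin{lma}\label{exist}
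For each section $\omega$ of $\A$, the iterated analytic continuation
$\val\omega:=\omega|_{\lambda_m=0,\dots,\lambda_1=0}$ exists. It is a locally
finite sum of currents
\begin{equation}\label{tau}
 \tau=D_IE_b(0)\,d\bar z_I\wedge\psi,
\end{equation}
where $\psi$ is smooth with compact support in a chart as in \eqref{chart}.
\end{lma}

\begin{proof}
In a small chart each $\phi$ is a monomial times a unit, and
\begin{equation*}
 \dbar\chi_k=\lambda_k\chi_k
 \Big(\dbar\log v_k+\sum_ia_{ki}\frac{d\bar z_i}{\bar z_i}\Big).
\end{equation*}
After a partition of unity, $\omega$ is therefore a sum of terms
\begin{equation*}
 \Big(\prod_{i\in I}\frac{\lambda_{k(i)}}{\bar z_i}\Big)
 E_b(\ell)\,d\bar z_I\wedge\psi_\lambda
 =\Big(\prod_{i\in I}\frac{\lambda_{k(i)}}{\ell_i}\Big)
 D_IE_b(\ell)\,d\bar z_I\wedge\psi_\lambda .
\end{equation*}
Here $\psi_\lambda$ is smooth and entire in $\lambda$, each $\ell_i$ is a
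linear form in $\lambda$ with nonnegative coefficients, and $\lambda_{k(i)}$
occurs in $\ell_i$. Apart from the quotients $\lambda_{k(i)}/\ell_i$, the
right-hand side is holomorphic near the set where all $\Re\lambda_k\geq0$.

Fix $\lambda_1,\dots,\lambda_{m-1}$ with positive real parts. If $\ell_i$ is a
multiple of $\lambda_m$, then $\lambda_{k(i)}/\ell_i$ is constant. Otherwise it
is holomorphic near $\Re\lambda_m\geq0$, and at $\lambda_m=0$ it becomes $0$ or
a quotient of the same kind in the remaining variables. So the variables can be
set to $0$ in turn, and in the end each quotient is a constant.
\end{proof}

By uniqueness of analytic continuation, $\val{\,\cdot\,}$ is linear and
commutes with $\dbar$, with restriction to open sets, and with multiplication
by smooth forms. Also, $\omega\equiv0$ implies $\val\omega=0$, and $\val\omega$
is unchanged if each $\lambda_k$ is replaced by a positive multiple of itself.

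\begin{lma}\label{dim}
Let $G$ be one of the $G_k$, let $N=\{G=0\}\subseteq Y$, and assume that
$\pi(N)$ has codimension $\geq p$. If $\omega\in\A(Y)$ has bidegree $(0,q)$
with $q<p$, and $\omega\equiv0$ on $Y\setminus N$, then $\pi_*\val\omega=0$.
\end{lma}

\begin{proof}
Let $\varphi$ be a test form of bidegree $(n,n-q)$ on $Z$. Using a local
embedding of $Z$, we may assume that $\varphi=\xi\wedge\bar\eta$, where $\xi$
is smooth and $\eta$ is a holomorphic $(n-q)$-form in the ambient space. Since
$\val\omega$ has support on $N$ and locally finite order,
\begin{equation*}
 \val\omega.\big(|G|^{2\kappa}\pi^*\varphi\big)=0,\qquad\Re\kappa\gg0.
\end{equation*}
It is thus enough to show, for each term \eqref{tau}, that
$\tau.(|G|^{2\kappa}\pi^*\varphi)$ continues analytically to
$\Re\kappa>-\epsilon$, with the value $\tau.\pi^*\varphi$ at $\kappa=0$. Write
$|G|^2=v|z^a|^2$ in the chart. If $a_i=0$ for all $i\in I$, the claim follows
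from
\begin{equation*}
 |G|^{2\kappa}\tau=v^\kappa D_IE_b(\kappa a)\,d\bar z_I\wedge\psi .
\end{equation*}

Suppose instead that $a_i>0$ for some $i\in I$. Then $\pi$ maps $\{z_i=0\}$
into $\pi(N)$, which has dimension $<n-q$, so $\pi^*\eta$ pulls back to zero on
$\{z_i=0\}$. Hence the holomorphic form $dz_i\wedge\pi^*\eta$ is divisible by
$z_i$, and $d\bar z_i\wedge\pi^*\varphi$ is $\bar z_i$ times a smooth form. But
$\bar z_iD_IE_b(\ell)=\ell_iD_{I\setminus\{i\}}E_b(\ell)$ vanishes at $\ell=0$.
Thus $\tau\wedge\pi^*\varphi=0$, and the claim holds in this case too.
\end{proof}

\section{Approximate solutions of the B\'ezout equation}

Let $f=(f_1,\dots,f_p)$ be weakly holomorphic. We consider $s=\sum s_je_j$,
where the $s_j$ are functions in $\A(Y)$, and apply the previous section to
each coefficient. The terms $\dbar s_j\wedge e_j$ of $\dbar s$ have even
degree, so they commute with everything. This gives \eqref{powers}, and also
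\begin{equation}\label{top}
 (\dbar s)^p=p!\,\dbar s_1\wedge\dots\wedge\dbar s_p\wedge e.
\end{equation}

\begin{prop}\label{compare}
Let $N$ be as in Lemma~\ref{dim}. If $\delta_fs\equiv\delta_ft\equiv1$ on
$Y\setminus N$, then $\pi_*\val{(\dbar s)^p}=\pi_*\val{(\dbar t)^p}$.
\end{prop}

\begin{proof}
Let $B$ be the $(0,p-1)$-form in \eqref{powers}. On $Y\setminus N$ we have
$\delta_f(s-t)\equiv0$ and $\delta_f\dbar s=-\dbar\delta_fs\equiv0$, and
likewise $\delta_f\dbar t\equiv0$. Hence $\delta_fB\equiv0$ there. Since $B$
has top degree in the $e_j$, we have $s\wedge B=0$, so
\begin{equation*}
 0=\delta_f(s\wedge B)=(\delta_fs)B-s\wedge\delta_fB\equiv B
 \quad\text{on }Y\setminus N.
\end{equation*}
Lemma~\ref{dim} gives $\pi_*\val B=0$, and it remains to apply $\dbar$.
\end{proof}

Next we find a solution that produces the Coleff-Herrera product. Let
$f_1,\dots,f_p$ occur in this order in the list of tuples, write
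$\chi_j=|f_j|^{2\lambda_j}$, and put
\begin{equation}\label{tdef}
 t^f=\sum_{j=1}^pt^f_je_j,\qquad
 t^f_j=(1-\chi_1)\cdots(1-\chi_{j-1})\frac{\chi_j}{f_j}.
\end{equation}
No assumption on $Z_f$ is needed in the following lemma.

\begin{lma}\label{chsol}
We have $\delta_ft^f\equiv1$ on $\{f\neq0\}$, and
$\pi_*\val{\gamma(\dbar t^f)^p}=\gamma\mu^f\wedge e$ for every weakly
holomorphic $\gamma$.
\end{lma}

\begin{proof}
The sum $\delta_ft^f$ telescopes to $1-\prod_j(1-\chi_j)$, so the first claim
follows from \eqref{chione}. Next, $\dbar t^f_j$ equals
$\prod_{i<j}(1-\chi_i)\,\dbar\chi_j/f_j$ plus terms that contain some
$\dbar\chi_i$ with $i<j$. The latter drop out of the product \eqref{top}, and
so
\begin{equation*}
 (\dbar t^f)^p
 =p!\bigwedge_{j=1}^p\frac{(1-\chi_j)^{p-j}\,\dbar\chi_j}{f_j}\wedge e
 =\bigwedge_{j=1}^p\frac{\dbar P_j(\chi_j)}{f_j}\wedge e,
\end{equation*}
where $P_j(x)=1-(1-x)^{p-j+1}$. Since $P_j(0)=0$ and $P_j(1)=1$, the function
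$P_j(\chi_j)$ is a linear combination of powers $|f_j|^{2c\lambda_j}$,
$c\geq1$, whose coefficients add up to $1$. As \eqref{chdef} is unchanged when
the $\lambda_j$ are rescaled, the second claim follows.
\end{proof}

\section{Bochner-Martinelli type residue currents}

We can now prove the main theorem.

\begin{thm}\label{bmch}
Let $f=(f_1,\dots,f_p)$ be a weakly holomorphic complete intersection on $Z$.
Then $R^f=\mu^f\wedge e$, for every choice of $F$ in \eqref{bmdef}.
\end{thm}

\begin{proof}
Take the list $f_1,\dots,f_p,f,F$, and let $N=\{f=0\}\subseteq Y$. We write
$\lambda$ for the parameter attached to $f$ or $F$. Locally on $Y$ we have
$f=z^af'$ with $f'\neq0$, so $\sigma$ is a smooth form divided by $z^a$. Hence
$u$, and $\dbar u$ computed outside $N$, are of the form $\psi/z^b$, where
$\psi$ is smooth and $z^b$ vanishes only on $N$. Both for $G=F$ and for $G=f$,
the form $|G|^{2\lambda}\psi/z^b$ belongs to $\A$ and has the value
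$E_b(0)\psi$ at $\lambda=0$. Since
$\dbar|G|^{2\lambda}\wedge u=\dbar(|G|^{2\lambda}u)-|G|^{2\lambda}\dbar u$, the
current $R^f$ exists, and we may replace $F$ by $f$ in its definition.

By \eqref{chione}, $\dbar|f|^{2\lambda}\wedge u_k\equiv0$ on $Y\setminus N$, so
by Lemma~\ref{dim} the terms with $k<p$ do not contribute. Thus
\begin{equation*}
 R^f=\pi_*\val{\dbar|f|^{2\lambda}\wedge u_p}.
\end{equation*}

Now let $s=|f|^{2\lambda}\sigma$, so that $\delta_fs=|f|^{2\lambda}\equiv1$ on
$Y\setminus N$. Outside $N$, the relation $\sum f_j\dbar\sigma_j=0$ gives
$(\dbar\sigma)^p=0$, and therefore
\begin{equation*}
 (\dbar s)^p
 =\big(\dbar|f|^{2\lambda}\wedge\sigma+|f|^{2\lambda}\dbar\sigma\big)^p
 =\dbar|f|^{2p\lambda}\wedge u_p .
\end{equation*}
By Proposition~\ref{compare} and Lemma~\ref{chsol},
\begin{equation}\label{final}
 R^f=\pi_*\val{(\dbar s)^p}=\pi_*\val{(\dbar t^f)^p}=\mu^f\wedge e,
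\end{equation}
as claimed.
\end{proof}

\section{The transformation law}

The next result is \cite[Theorem~7.1]{L1}. Our proof of it does not use
Theorem~\ref{bmch}.

\begin{thm}\label{transf}
Let $f=(f_1,\dots,f_p)$ and $g=(g_1,\dots,g_p)$ be weakly holomorphic complete
intersections with $g=Af$, where $A$ is a weakly holomorphic matrix. Then
$\mu^f=(\det A)\mu^g$.
\end{thm}

\begin{proof}
Take the list $f_1,\dots,f_p,g_1,\dots,g_p,g$, and let $N=\{g=0\}$, which
contains $\{f=0\}$. Put $s_j=\sum_iA_{ij}t^g_i$. On $Y\setminus N$ we have
$\delta_fs=\delta_gt^g\equiv1$ and $\delta_ft^f\equiv1$. Since $A$ is
holomorphic on $Y$, \eqref{top} gives $(\dbar s)^p=(\det A)(\dbar t^g)^p$. By
Proposition~\ref{compare} and Lemma~\ref{chsol},
\begin{equation*}
 \mu^f\wedge e=\pi_*\val{(\dbar t^f)^p}=\pi_*\val{(\dbar s)^p}
 =(\det A)\mu^g\wedge e.\qedhere
\end{equation*}
\end{proof}

\begin{remark}
Two rules for a complete intersection that precede \eqref{main} in \cite{L1}
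now come out as consequences. Taking a permutation matrix for $A$ shows that
$\mu^f$ is alternating in the $f_j$. Moreover, for $t=t^f$,
\begin{equation*}
 f_1\,\dbar t_1\wedge\dots\wedge\dbar t_p
 =\dbar\big((\delta_ft-1)\,\dbar t_2\wedge\dots\wedge\dbar t_p\big),
\end{equation*}
so $f_1\mu^f=0$ by Lemmas~\ref{dim} and~\ref{chsol}, and similarly
$f_j\mu^f=0$ for all $j$.
\end{remark}

\section{The Poincar\'e-Lelong formula}

In \cite[Theorem~8.1]{L1}, the Poincar\'e-Lelong formula is reduced to the
holomorphic case, which is quoted from \cite{CH}. For completeness, we derive
it from \eqref{final} and the basic properties of branched coverings, for which
we refer to \cite{Ch}.

Let $f$ be a weakly holomorphic complete intersection, and let $\nu:X\to Z$ be
the normalization. Since $\nu$ is finite, the irreducible components $V_j$ of
$\{f=0\}\subseteq X$ have codimension $p$, and their images are the irreducible
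components $W_i$ of $Z_f$. Let $k_j$ be the number of sheets of $\nu|_{V_j}$.
Let $\alpha_j$ be the multiplicity of $f$ along $V_j$. This is the local degree
of $(f,\zeta)$ at a generic point of $V_j$, where $\zeta$ is any holomorphic
map to $\C^{n-p}$ that gives coordinates on $V_j$ at that point. As in
\cite{L1}, the product of $\mu^f$ with the $df_j$ is formed on $X$ and pushed
forward to $Z$.

\begin{thm}
With this notation,
\begin{equation*}
 \frac1{(2\pi i)^p}\,\mu^f\wedge df_p\wedge\dots\wedge df_1
 =\sum_i\beta_i[W_i],\qquad \beta_i=\sum_{\nu(V_j)=W_i}k_j\alpha_j .
\end{equation*}
\end{thm}

\begin{proof}
Let $T$ be the left-hand side, formed on $X$. Since
$\nu_*[V_j]=k_j[\nu(V_j)]$, it suffices to show that $T=\sum\alpha_j[V_j]$. For
$y\in\C^p$, the matrix $\partial(|y|^{2\lambda-2}\bar y_j)/\partial\bar y_k$
has determinant $\lambda|y|^{2p\lambda-2p}$. So \eqref{top} and \eqref{final},
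applied on $X$, give
\begin{equation*}
 T=f^*K_\lambda\big|_{\lambda=0},\qquad
 K_\lambda=\lambda|y|^{2p\lambda-2p}\,dm(y),
\end{equation*}
where $dm$ is the Euclidean volume form, scaled so that the unit ball has
volume $1$. For $\lambda>0$, the form $K_\lambda$ is positive and has mass
$r^{2p\lambda}$ on $\{|y|<r\}$. Hence it tends to the Dirac measure at $0$ as
$\lambda\to0^+$.

Both currents vanish where $f\neq0$, so we work near a zero $x$ of $f$, with
$X$ embedded in $\C^M$. For a generic linear map $\zeta:\C^M\to\C^{n-p}$, the
point $x$ is isolated in its fiber under $H=(f,\zeta)$, so $H$ is a finite
branched covering from a neighborhood of $x$ onto a domain in $\C^n$. Let
$\theta$ be the volume form of $\C^{n-p}$. The constant $(n-p,n-p)$-forms on
$\C^M$ have a basis of forms $\zeta^*\theta$, see
\cite[Ch.~III, Lemma~1.4]{De}, and after a small perturbation all these $\zeta$
are generic. It is therefore enough to test on forms $\xi\,\zeta^*\theta$,
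where $\xi$ is a smooth function with support close to $x$.

Let $\Phi(y,w)$ be the sum of the values of $\xi$ on $H^{-1}(y,w)$, counted
with the local degrees of $H$. This function is continuous and has compact
support, and
\begin{equation*}
 \int_Xf^*K_\lambda\wedge\xi\,\zeta^*\theta
 =\int_{\C^n}\Phi(y,w)\,K_\lambda(y)\wedge\theta(w).
\end{equation*}
The right-hand side is holomorphic for $\Re\lambda>0$, and letting
$\lambda\to0^+$ gives $T.(\xi\,\zeta^*\theta)=\int\Phi(0,w)\,\theta(w)$. For
almost every $w$, each point of $H^{-1}(0,w)$ lies on exactly one $V_j$, and
$H$ has local degree $\alpha_j$ there. The last integral is thus
$\sum_j\alpha_j\int_{V_j}\xi\,\zeta^*\theta$.
\end{proof}

\end{document}
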